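\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{\bf The minimum average cost of merging\\ two chains of nearly equal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\overline M(m,n)$ be the least average number of comparisons with which two chains of sizes $m$ and $n$ can be merged. We prove that $\overline M(n,n)=2n-O(1)$ and, more generally, that $\overline M(m,n)=m+n-O(1)$ whenever $m/n$ lies in a fixed neighbourhood of $1$.
\end{abstract}

\section{Introduction}

Throughout, $a_1<\cdots<a_m$ and $b_1<\cdots<b_n$ are two disjoint nonempty chains, and $N=m+n$. A \emph{merge} is a linear order on their union that extends both chains.

An unknown merge is to be identified by successive comparisons between some $a_i$ and some $b_j$. Let $M(m,n)$ be the least number of comparisons that suffices in the worst case. Let $\overline M(m,n)$ be the least expected number when all $\binom Nm$ merges are equally likely. \emph{Tape merge} repeatedly compares the least remaining elements of the two chains, and shows that $\overline M(m,n)\leq M(m,n)\leq N-1$. When the chains have about the same length, can one do much better?

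In the worst case one cannot. Graham and Karp proved that $M(n,n)=2n-1$ (see \cite[Section 5.3.2]{kn}), and Stockmeyer and Yao \cite{sy} proved that
\begin{equation}\label{sy}
M(m,n)=m+n-1\qquad\text{for } m\leq n\leq \lfloor 3m/2\rfloor+1 .
\end{equation}
Li, Sun and Zhang \cite{lsz} raised the ratio $3/2$ to $38/25$.

The problem of determining the minimum average was posed by Knuth \cite[Exercise 5.3.2--22]{kn}. Upper bounds appear in \cite{ta,fks,ffs}. In particular, Fernandez de la Vega, Kannan and Santha \cite{fks} save linearly many comparisons when $n/m$ is a fixed ratio above $(1+\sqrt5)/2$. They also prove an average-case lower bound for a restricted class of algorithms. For unrestricted algorithms and chains of comparable length, the best lower bound we know of is essentially the information bound $\log_2\binom Nm$. For $m=n$ this equals $2n-\frac12\log_2n-O(1)$. For every fixed ratio $m/n\neq1$ it falls short of $N$ by a positive multiple of $N$.

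We solve Knuth's problem, up to an additive constant, for all ratios close to $1$.

\begin{theorem}\label{main}
There are absolute constants $\varepsilon>0$ and $C$ such that
\[m+n-C\leq \overline M(m,n)\leq m+n-1\qquad\text{whenever } |m-n|\leq\varepsilon(m+n).\]
\end{theorem}

By averaging, the lower bound also holds for randomized algorithms that never err. Our $\varepsilon$ is very small, and we do not determine the largest ratio for which the theorem holds.

The excess of a strategy over the information bound comes from comparisons whose two answers are not equally likely. We show that a strategy which does not behave locally like tape merge must make noticeably unbalanced comparisons, and that these cost more than its deviations can save. The probabilities are controlled by exchanging incomparable elements, as in the work of Linial \cite{li} and Zaguia \cite{za} on balanced pairs. We also use (\ref{sy}), the alternating merge of Graham and Karp, and the betting interpretation of relative entropy \cite[Chapter 6]{ct}.

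\section{Proof of Theorem~\ref{main}}

We encode a merge as a path $h$ with $h(0)=0$. Its $t$-th step is $+1$ if the $t$-th element is some $a_i$, and $-1$ otherwise. Thus $h(N)=\Delta:=m-n$. A pair of integers $(t,y)$ is a \emph{point} if $t+y$ is even and a \emph{cell} if $t+y$ is odd; $t$ is its \emph{time}. Since $a_i<b_j$ if and only if $h(i+j-1)>i-j$, a comparison is a \emph{query} at a cell $(t,y)$, asking whether $h(t)>y$. A path has a \emph{corner} at time $t$ if its steps $t$ and $t+1$ differ. The cell of this corner is $(t,h(t-1))$.

Fix a strategy, that is, a decision tree, and assume that both answers are possible at each internal node. The \emph{run} is the sequence of nodes visited for the uniformly random path $h$. Probabilities at a node are conditional on reaching that node. A point, or its time, is \emph{known} if $h$ passes through the point with probability $1$.

For points $u=(s,y)$ and $w=(t,z)$, the \emph{rectangle} $[u,w]$ is the set of all paths from $u$ to $w$. Its \emph{length} is $t-s$ and its \emph{slope} is $(z-y)/(t-s)$. A cell is \emph{inside} the rectangle if it separates two of these paths. The rectangle is \emph{free} if no cell inside it has been asked.

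\begin{lemma}\label{basic} The following hold at every node.
\begin{enumerate}[(i)]
\item Given $h(s)$ and $h(t)$, the part of $h$ between $s$ and $t$ is independent of the rest, and is uniform among the paths that agree with the answers. Exchanging the two steps of an unasked corner of a possible path gives a possible path. In particular, every corner of $h$ is asked during the run.
\item Raising the given values $h(s),h(t)$ to other possible values raises the part between $s$ and $t$ stochastically.
\item Let $c_t(y)$ count the paths from $(t,y)$ to $(N,\Delta)$ that agree with the answers at times $\geq t$. Then $c_t$ is log-concave and has no internal zeros.
\end{enumerate}
\end{lemma}
\begin{proof}
Each answer restricts $h$ at a single time, which gives (i). The paths that agree with the answers are closed under pointwise maxima and minima, so (ii) is Holley's inequality \cite{ho}. Finally, $c_t$ is obtained from $c_{t+1}$ by adding adjacent terms and restricting to an interval. Both operations preserve the property in (iii).
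\end{proof}

The \emph{cone} of a possible point $u=(s,y)$ consists of the cells $(s+j,y+z)$ with $|z|<j$. The \emph{clearance} of $u$ is the largest $d<N-s$ such that no cell of the cone with $j\leq d$ has been asked. The \emph{drift} of $u$ is the mean of the next step, given that $h$ passes through $u$. These notions, and those built on them below, have mirror images in which time runs to the left. We use both directions and describe only one.

\begin{lemma}\label{cone}
Let $u$ have drift $\mu$ and clearance at least $d\geq2$. Condition on passing through $u$, and let $S_j$ be the sum of the next $j$ steps.
\begin{enumerate}[(i)]
\item The next $d$ steps are exchangeable. For $j\leq d+1$, each word of $j$ steps with sum $z$ has probability $2^{-j}f_j(z)$, where $f_j$ is log-concave without internal zeros. For $|z|\leq j\leq d$ we have $2f_j(z)=f_{j+1}(z-1)+f_{j+1}(z+1)$.
\item For $1\leq j\leq d$ we have $\EE S_j=\mu j$, $\operatorname{Var}S_j\leq j$ and $\PP(|S_j-\mu j|\geq x\sqrt j)=O(e^{-cx})$, where $c>0$ is absolute.
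\item The law of the next $j\leq d/2$ steps is within $O(j|\mu|+j/\sqrt d+j^2/d)$ of uniform in total variation.
\item If $|\mu|<1$, then none of the next $d$ times is known.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{basic}. The inequality $f_2(2)f_2(-2)\leq f_2(0)^2$ says that two steps have nonpositive covariance, which bounds the variance. The law of $S_j$ is log-concave, so its tails decay exponentially on the scale $\sqrt j$. Given $S_d$, each of the first $j$ steps has conditional mean $S_d/d+O(j/d)$, whatever the earlier steps are. This gives (iii). By the identity in (i), $f_j$ can be supported on a single value only if that value is $\pm j$. This gives (iv).
\end{proof}

We shall choose constants in the following order: $\eta>0$ small, then integers $j_0$, $R$, $\ell$, each large in terms of the preceding ones, and then $\beta>0$ small. Put $L=10\ell$ and $\gamma=1/(\frac12+\beta)$. Constants implied by $O$ and $\Omega$ are absolute.

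A query is \emph{biased} if the probability of an answer differs from $\frac12$ by at least $\beta$. A query \emph{concerns} three times: its own, and the nearest known times on its two sides when it is asked. A node is \emph{doomed at time $s$} if, with probability at least $\beta$, a biased query concerning a time within $1/\beta$ of $s$ is asked at that node or later.

In Lemmas~\ref{adv}--\ref{birth}, a conclusion that a node is doomed holds for all sufficiently small $\beta$, with a threshold independent of $m$, $n$ and the strategy. We repeatedly use the following consequence of the definition. Suppose that from $v$ the run meets, with probability bounded below, a node that is doomed for a fixed value of $\beta$ at a time within bounded distance of $s$. Then $v$ is doomed at $s$ for a smaller value of $\beta$.

Let $o,w$ be points with times $s<t\leq s+2L$, and call a query \emph{local} if its time lies in $(s,t]$. All possible paths from $o$ to $w$ have the same probability $p$. Prescribe a direction for the step after $w$, and let $p'$ be the probability of following one such path and then taking that step. An \emph{adversary} answers the local queries so that some path from $o$ to $w$ agrees with all his answers. He \emph{forces} $k$ queries if at least two paths remain until $k$ local queries have been asked.

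\begin{lemma}\label{adv}
Let $k\leq2L$. A node $v$ is doomed at $s$ in each of the following cases.
\begin{enumerate}[(a)]
\item We have $2^kp\geq1+\eta$, and some adversary forces $k$ queries.
\item We have $2^k(p+p')\geq1+\eta$, and some adversary always achieves one of three outcomes: he forces $k+1$ queries; he forces $k$ queries, after which some remaining path, followed by the prescribed step, has an unasked corner at $w$; or he first reaches a node that is doomed at $s$ for a fixed value of $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W=p$ in case (a) and $W=p+p'$ in case (b). Until the next local query, $W$ is a martingale with values in $[0,2]$. Hence, for any $\theta>0$, with probability at least $\theta/2$ it has lost at most $\theta$ when that query or a leaf is reached. A leaf cannot be reached while $W>0$ and two paths remain. If the local query is not biased, the adversary's answer occurs with probability at least $\frac13$ and multiplies $W$ by at least $\gamma$.

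Take $\theta$ and $\beta$ small in terms of $\eta$ and $L$. With probability bounded below, the run then either meets a biased local query or a doomed node, or follows the adversary and has $W>1$ after $k$ queries and $W>2$ after $k+1$ queries, if he forces so many. The second alternative is impossible. Indeed $p'\leq p\leq1$. Moreover, if there is an unasked corner at $w$, then exchanging its steps gives an event of probability $p'$ that avoids $w$, so $p+p'\leq1$.
\end{proof}

An adversary who follows a fixed path forces as many queries as that path has unasked corners. By (\ref{sy}), some adversary forces $j-1$ queries in a free rectangle of length $j$ whose slope has absolute value at most $\frac15$.

We next describe the behaviour that counts as tape merge. A \emph{front} consists of a known point $o$, its \emph{base}, and a possible point $u$, its \emph{tip}. Take $o$ as the origin. There are two kinds of front, each with its \emph{regular} queries.
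\begin{itemize}
\item The front is \emph{plain} if $u=o$. Its regular queries are $(1,0)$ and $(3,0)$. After $(1,0)$ its successor is the plain front at the next point. After $(3,0)$ its successor is a pending front.
\item The front is \emph{pending} if $(3,0)$ has been asked and $u=(3,\pm1)$, with the sign of the answer. Its regular query is $(2,\pm1)$. One answer makes $(2,\pm2)$ known and the other makes $u$ known. The successor is the plain front at that point.
\end{itemize}
After any other query the front is its own successor. The drift of a front is that of $u$. Its clearance is defined as for $u$, but using the whole cone of $o$ and disregarding the cell $(3,0)$ if the front is pending. A front is \emph{sound} if its clearance is at least $R$ and its drift has absolute value at most $\frac1{20}$. It is \emph{active} if, in addition, its clearance is at least $L$.

\begin{lemma}\label{front}
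Suppose that a node $v$ has a sound front with drift $\mu$ and clearance $d$, and put $r=\min(d,L)$. Then $v$ is doomed at the time of the base, or all of the following hold.
\begin{enumerate}[(i)]
\item $|\mu|\leq5/\sqrt r$.
\item If the time of the query at $v$ is after the base and at most $r$ after the tip, then the query is regular.
\item At both children of $v$, the drift of the successor has absolute value at most $\frac1{20}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that $v$ is not doomed, and take the tip $u$ as the origin. Suppose that the front is pending, say with a positive answer. The three words leading from $o$ to $u$ are equally likely. The only other word that can start at $o$ is $+++$. By Lemma~\ref{basic}(iii), its probability is at most $(1+\mu)/(1-\mu)$ times that of each of the three. So $\PP(u)\geq0.73$ for both kinds of front.

(i) By Lemma~\ref{adv}(a) and (\ref{sy}), we have $f_r(z)\leq5$ for $|z|\leq r/5$. Given $u$, the sum $S_r$ lies within $2\sqrt r$ of $\mu r$ with probability at least $\frac34$. This interval is contained in $[-r/5,r/5]$, so simple random walk ends in it with probability at least $\frac3{20}>\frac19$. By Chebyshev's inequality the interval meets $[-3\sqrt r,3\sqrt r]$, which proves (i).

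(ii) For a pending front, call the alternating word from $o$ to $u$ the \emph{prefix}. It has $e=2$ unasked corners. For a plain front the prefix is empty and $e=0$. Since $R$ is large, (i) shows that the prefix has probability at least $(1-\eta)2^{-e}$. It also shows that, given $u$, the next $j_0+1$ steps are as close to uniform as we wish.

Suppose that the query lies in the stated range and is not regular. We first dispose of a few queries at a pending front, taking its answer to be positive. An irregular query at a time $\leq0$ has an answer of probability at most $\frac13$, so it is biased. Lemma~\ref{adv}(a), applied to the prefix, gives $\PP(u)\leq0.8$. For $j\in\{1,3\}$, the event $h(j)>0$ has probability close to $\frac12$ given $u$. Otherwise it has probability at least $0.74$, by Lemma~\ref{basic}(ii). So $(1,0)$ and $(3,0)$ are biased too. For both kinds of front we are left with a query $(j,y)$, $1\leq j\leq r$, where either $y\neq0$, or $y=0$ and $j\geq5$ is odd.

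We claim that
\begin{equation}\label{flat}
f_j(z)=1+O(\eta)\quad\text{and}\quad f_{j+1}(z\pm1)=1+O(\eta)\qquad(|z|\leq1,\ z\equiv j \bmod 2).
\end{equation}
This is clear for $j\leq j_0$, so let $j>j_0$. Suppose that $f_j(z)\geq1+3\eta$ for some $|z|\leq j/5$. After the answer that allows $(j,z)$, Lemma~\ref{adv}(a) applies with $k=e+j-1$: the adversary follows the prefix and uses (\ref{sy}) after it. Then $v$ is doomed. Hence $f_j<1+3\eta$ on this range, which contains $S_j$ with probability at least $1-\eta$. The law of $S_j$ is therefore within $4\eta$ of the binomial law. As $f_j$ is unimodal, it follows that $f_j(z)=1+O(\eta)$ for $|z|\leq3$. Among the four values $f_{j+1}(z\pm1)$, $f_{j+1}(z\pm3)$, any two adjacent ones thus have sum $2+O(\eta)$ when $|z|\leq1$. Unimodality of $f_{j+1}$ now gives (\ref{flat}).

Put $k=e+j-1$. Let $w=(j,z)$ with $|z|\leq1$, and pass to the child of $v$ that allows $w$. By (\ref{flat}), there we have $2^k(p+p')\geq1.4$ for either prescribed step. It remains to give an adversary as in Lemma~\ref{adv}(b).

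The adversary answers according to a path $\rho$ from $o$ to $w$ that starts with the prefix. His \emph{count} is the number of local queries so far, plus the number of unasked corners of $\rho$ at nonzero times. It will start at $k$. It increases whenever a local query is not one of these corners. Once it exceeds $k$, he keeps $\rho$ fixed and forces $k+1$ queries.

If $y\neq0$, say $y>0$, let $\rho$ have heights $0,-1,0,-1,\ldots$ from $u$ on. Prescribe the step that continues the alternation. The corner at $w$ has cell $(j,0)$ or $(j,-1)$, which stays unasked as long as the count is $k$. This is the required adversary.

If $y=0$, take $w=(j,1)$ and prescribe an upward step. Let $\rho$ have heights $0,1,0,\ldots,1$, and put $\tau=0$. Whenever the count is $k$ and a corner of $\rho$ at a time $i>\tau$ is asked, the adversary answers and then modifies $\rho$.
\begin{itemize}
\item If $i$ is odd, he replaces the heights on $[i,j]$ by $1,2,1,\ldots,2,1$ and makes no further changes. The count is unchanged. There is now a corner at $w$, with cell $(j,2)$, which stays unasked as long as the count is $k$.
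\item If $i$ is even, he replaces the heights on $[\tau,i]$ by $0,-1,0,\ldots,-1,0$ and sets $\tau=i$. The first such change preserves the count. A second one creates an unasked corner at the old time $\tau$, and so raises the count.
\end{itemize}
No cell strictly within the modified interval has been asked, so these changes agree with all answers. The corner at time $j-1$ must be asked. Hence the adversary succeeds unless his first change has $i=j-1$.

Consider the node at which that query $(j-1,1)$ is asked, and let $e'$ corners of the prefix be unasked. Asking the first corner of the prefix before the second would have been biased. We may therefore assume that at most $2^{e'}$ words are possible before time $0$. If $2^{e'+j-1}p\geq1.1$, the node is doomed by Lemma~\ref{adv}(a). Otherwise, since $h(j)\geq1$ and $j\geq5$,
\[\PP(h(j-1)\leq0)\leq2^{e'}\binom{j-1}{(j-1)/2}\,p\leq1.1\cdot\frac38 ,\]
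and the query is biased. So Lemma~\ref{adv}(b) applies and $v$ is doomed, a contradiction.

(iii) By Lemma~\ref{cone}(ii), conditioning on an event of probability at least $\frac14$ changes the mean of $S_r/r$ by at most $2/\sqrt r$. A query separated from the front by a known time does not change the drift. Any other irregular query is not biased and lies more than $r$ after the tip, and each of its answers has probability at least $\frac14$ given $u$. After a regular query, the old and new tips are at most three steps apart, and the later one has probability at least $\frac14$ given the earlier one. In every case the new drift is $O(1/\sqrt R)$.
\end{proof}

\begin{lemma}\label{wall}
A node with a sound plain front of clearance $d$, where $R+4\leq d\leq L+2$, is doomed at the time of the base.
\end{lemma}
\begin{proof}
We first show that the law of the next two steps is bounded away from uniform, in terms of $L$ only. The sequence $f_{d+1}$ vanishes at one of $\pm(d+1)$. If the assertion failed, compactness would give unimodal sequences $f_2,\ldots,f_{d+1}$ with this property, related as in Lemma~\ref{cone}(i), and with $f_2\equiv1$. But if $f_j\equiv1$ and $j\geq2$, then $f_{j+1}$ has at least four terms and alternates between two values. Being unimodal, it is constant. So $f_{d+1}\equiv1$, a contradiction.

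Now follow the successors of the front until the base has advanced at least two steps. This takes at most three regular queries, which lower the clearance by at most $4$. Suppose that the node is not doomed for a very small $\beta$. Then, with probability arbitrarily close to $1$, Lemma~\ref{front} keeps these fronts sound, and their regular queries are arbitrarily close to fair. A fair answer to $(1,0)$ gives a uniform step. Fair answers to $(3,0)$ and $(2,\pm1)$ give each of $++$ and $--$ probability $\frac14$, while $+-$ and $-+$ are equally likely by Lemma~\ref{basic}(i). So the next two steps are arbitrarily close to uniform, which we have excluded.
\end{proof}

The next lemma shows that a strategy which avoids biased queries cannot avoid active fronts.

\begin{lemma}\label{birth}
Suppose that, at a node $v$, a rectangle $[u,w]$ of length $2\ell$ is free, has slope of absolute value at most $\ell^{-1/4}$, and satisfies $\PP(u\text{ and }w)\geq\ell^{-4}$. Then the following event has probability at least $2^{-\ell}$. The path passes through $u$ and $w$, and the run meets a node that either is doomed at the time of $u$, or has an active plain front, in either direction, based strictly between $u$ and $w$.
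\end{lemma}
\begin{proof}
Take $u$ as the origin and put $\lambda=\lfloor\sqrt\ell\rfloor$. Let $A$ be the path $0,1,0,1,\ldots$ on $[0,\lambda]$, and let $E$ be the event that $h$ follows $A$ and passes through $w$. Given $u$, $w$ and the preceding steps, each pair of steps of $A$ has probability $\frac14-O(\ell^{-1/2})$. So $\PP(E)\geq2^{-\lambda}\ell^{-5}$ at $v$.

On $E$, all $\lambda-1$ corners of $A$ are asked. An asked corner at an odd time says that $h(t)\geq1$; call it a \emph{floor}. One at an even time says that $h(t)\leq0$; call it a \emph{ceiling}. Call every other query at a time in $(0,\lambda)$, from $v$ on, \emph{wasted}.

Let $k$ count the queries at times in $(0,\lambda)$ since $v$. Conditional on $E$, the process $\gamma^k/\PP(E)$, stopped at the first biased such query, is a supermartingale. With conditional probability at least $\frac12$ it never exceeds twice its initial value. Fix such a run, and suppose that none of its nodes is doomed at time $0$. It suffices to find an active front on this run. At the leaf $\PP(E)=1$, so only $O(\log\ell)$ queries are wasted. Also, at a node where $a$ corners of $A$ are unasked,
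\begin{equation}\label{low}
\PP(E)\geq2^{-a}\ell^{-6}.
\end{equation}

\noindent\textbf{Claim.} Let $d\geq\ell^{0.03}$. Suppose that, at a node of this run, the $3d$ times following $t$ lie in $(0,\lambda)$ and have had no query since $v$. Then $(t,A(t))$ has clearance at least $d$ and drift $O(d^{-1/2}\log^2\ell)$. The mirror image also holds.

\medskip
The relevant cells of the cone are inside $[u,w]$, which gives the clearance. Consider two points of $A$ at distance $i$ with no ceiling strictly between them. Every path joining them that stays weakly above $A$, and equals $A$ at the times of wasted queries, is possible. By the estimate $\Omega(2^ii^{-3/2})$ for ballot numbers, there are at least
\begin{equation}\label{count}
2^i\exp(-O(\log^2\ell))
\end{equation}
such paths.

Let $q=\PP(h(t+d)\leq1\mid h(t)=A(t))$. Suppose that there is a ceiling after $t$, and let $t'$ be the first. By Lemma~\ref{basic}(ii), conditioning also on $h(t')=0$ cannot increase $q$. Applying (\ref{count}) on $[t,t+d]$ and on $[t+d,t']$ gives $q\geq\exp(-O(\log^2\ell))$.

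Suppose instead that there is no such ceiling, and let $a'\geq a-(\lambda-t)$ corners before $t$ be unasked. By Lemma~\ref{adv}(a), $h$ follows $A$ on $[0,t]$ with probability at most $2^{1-a'}$. Hence (\ref{count}) gives
\[\PP(E)\leq2^{1-a'}\,q\,2^{-(\lambda-t)}\exp(O(\log^2\ell)),\]
and (\ref{low}) yields the same bound on $q$. By symmetry the bound also holds for the event $h(t+d)\geq0$. The Claim now follows from the tail estimate in Lemma~\ref{cone}(ii).

\medskip
There is an interval $T\subset(0,\lambda)$ of at least $\ell^{0.45}$ times at which no query is ever wasted. At any node, a \emph{gap} is a pair of consecutive asked times in $T$. Put $g=\ell^{0.04}$.

\emph{No gap has even length $i\geq4$.} Suppose that $s<t$ is such a gap, say between floors. Consider the first query within it, and the answer that $h$ is above the queried cell. Given $h(s)=h(t)=1$, the rectangle is free and symmetric about height $1$, so this answer has probability at least $\frac12$. Given any other values, its probability is at least what it is in that rectangle conditioned on $h(s+1)=2$ or on $h(t-1)=2$, by Lemma~\ref{basic}(ii). This exceeds $\frac12$ by an amount depending only on $\ell$. As the query is not biased, $\PP(h(s)=h(t)=1)\geq0.9$. But $0.9\cdot2^{i-1}/\binom i{i/2}\geq1.2$, so Lemma~\ref{adv}(a) dooms the node.

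\emph{No gap is longer than $g$.} Such a gap has odd length, so the first query within it cuts off a gap of even length, necessarily $2$. By symmetry, suppose that the query is $(s+2,0)$, where $s$ is a floor and is the left end of the gap. By the Claim and Lemma~\ref{cone}(iii), $\PP(h(s+2)\geq1)\geq0.7$. So the query is biased.

Let $t_0$ be the first time of $T$ to be asked. We may assume that at least half of the other times of $T$ lie to its right. For $i=0,1,2$, let $t_{i+1}$ be the first time of $T$ to the right of $t_i$ to be asked. Then $t_{i+1}-t_i\leq g$. At the node where $t_{i+1}$ is asked, the Claim applies to $t_i$ with $d=\lfloor\ell^{0.44}\rfloor$. So the $\lfloor g\rfloor$ steps following $(t_i,A(t_i))$ are within $O(\ell^{-0.17})$ of uniform. As in the preceding paragraph, $t_{i+1}-t_i\neq2$. The differences are therefore odd, and we may assume that $t_0$ and $t_2$ are floors.

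Consider the node where $t_3$ is asked. If $t_2-1$ has been asked, then $(t_2,1)$ is known and is a sound plain front of clearance at least $R+4$. By Lemma~\ref{wall} it is active, and we are done.

Suppose that $t_2-1$ has not been asked. Let $s\geq t_0$ be the last floor before $t_2$. Condition on $h(s)=1$, as Lemma~\ref{basic}(ii) allows, and count the paths that stay weakly below $A$ on $[s,t_2-2]$. This gives
\[\PP(h(t_2-1)=2\mid h(t_2)=1)=\Omega(g^{-3/2}).\]
Independently, the step after $(t_2,1)$ is upward with probability at least $\frac13$. Exchanging the steps of the resulting corner shows that $\PP(h(t_2)\geq3)=\Omega(g^{-3/2})$. Moreover,
\begin{align*}
\PP(h(t_3)\geq2\mid h(t_2)=1)&\geq\tfrac12-O(\ell^{-0.17}),\\
\PP(h(t_3)\geq2\mid h(t_2)\geq3)&\geq\PP(h(t_3)\geq2\mid h(t_2+1)=2)\geq\tfrac12+\Omega(g^{-1/2}).
\end{align*}
So $\PP(h(t_3)\geq2)\geq\frac12+\Omega(\ell^{-0.08})$. The query is biased, a contradiction.
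\end{proof}

From now on $\beta$ is fixed, and we define \emph{sweeps} along the run. At each node, every active plain front not already carried by a sweep starts a new sweep, unless one has previously started at that time and in that direction. Next, every sweep ends if the node is doomed at the time of its base. The query is then asked, and each remaining sweep passes to the successor of its front. By Lemmas~\ref{front} and~\ref{wall} this successor is active. A leaf has no active front, so every sweep ends.

A \emph{sweep query} is a regular query of a sweep that has not ended. In passing from one plain front to the next, a sweep \emph{reads} a \emph{block} of one, two or three steps. By Lemma~\ref{cone}(iv), a block in progress overlaps neither another such block nor a block already read. A block of one or two steps uses that many sweep queries. A block of three steps uses two, and the order of its first two steps requires one later query, which we call \emph{closing}. Queries that are neither sweep queries nor closing are \emph{stray}.

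Let $Q$ be the number of queries, $B$ the number of biased queries, and $F$ the number of steps never read. Put
\[K=Q-(N-F).\]
Then $K$ is at least the number of stray queries.

\begin{lemma}\label{unread}
There is a constant $C_1$ such that, if $|\Delta|\leq N/\ell$, then the expected number of sweeps is at most $C_1\EE B$, and
\[\EE F\leq\tfrac12\EE K+C_1(\EE B+1).\]
\end{lemma}
\begin{proof}
Call a time \emph{marked} if a sweep starts there or some node of the run is doomed there. By stopping at the first node doomed at a given time, we see that the expected number of times of the second kind is at most $3(2/\beta+1)\beta^{-1}\EE B$. Every sweep ends at such a time. At most four sweeps end at one time, since each of them started there or read an adjacent step. So the expected numbers of sweeps and of marked times are bounded by constant multiples of $\EE B$.

Call $z$ \emph{remote} if step $z$ is never read and $z$ is farther than $3L$ from $0$, from $N$ and from every marked time. It suffices to bound the expected number of remote $z$. A sweep reads all steps between two marked times, so no base of a sweep comes within $3L$ of a remote $z$.

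Let $z$ be remote. Put $\lambda_j=2^j\ell$ and $I_j=[z-\lambda_j,z+\lambda_j]\cap[0,N]$. For an interval $J$, let $\sigma(J)$ be the mean of the steps of $h$ on $J$. Let $v_j$ be the first node with a stray query at a time interior to $I_j$, or the leaf if there is none. Let $J_j$ be the largest interval with $I_0\subseteq J_j\subseteq I_j$ that has no asked interior time at $v_j$. Then $I_0=J_0\subseteq J_1\subseteq\cdots$.

We show that
\begin{equation}\label{short}
|J_j|<\lambda_j\quad\text{implies}\quad|\sigma(J_j)|\leq2/\sqrt\ell .
\end{equation}
Write $J_j=[s,t]$. Unless $s=0$, the time $s$ is that of a sweep query or a closing query. When a block begins, its base is known and both steps ahead of it are possible. By Lemma~\ref{basic}(i), the time of the base has then been asked, or is $0$ or $N$. As $J_j$ has no asked interior time, $s$ must be the time of a sweep query of a plain front facing right. The mirror statement holds for $t$.

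If $[s,t]=[0,N]$, then (\ref{short}) is clear. Otherwise consider the last sweep query at time $s$ or $t$ before $v_j$, say at $s$. At that node both $s$ and $t$ are within $3$ of known times, and the steps between them are exchangeable. So step $s+1$ has mean $\sigma(J_j)+O(1/\ell)$. This mean is the drift of the front, and (\ref{short}) follows from Lemma~\ref{front}(i).

Call $z$ \emph{exceptional} if, for some $j$, the node $v_{j+1}$ is not a leaf, $|J_j|\geq\lambda_j$, and $|\sigma(J_j)-\sigma(J_{j+1})|>\lambda_j^{-1/3}$. For a given stray node and a given $j$, there are $O(\lambda_j^5)$ choices of $z$ and of the two intervals. The steps in the larger interval are exchangeable at that node. By Hoeffding's inequality for sampling without replacement \cite{hoe}, each choice gives such a deviation with probability at most $2\exp(-\lambda_j^{1/3}/2)$. As $\ell$ is large, the expected number of exceptional $z$ is at most $\frac14\EE K$.

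If $z$ is not exceptional, then (\ref{short}) and downward induction on $j$ give
\[|\sigma(J_j)|\leq2/\sqrt\ell+\sum_{i\geq j}\lambda_i^{-1/3}\leq\ell^{-1/4}.\]
In the induction step $v_{j+1}$ is not a leaf, because $|\sigma(J_{j+1})|<1$ and so $J_{j+1}$ contains an unasked corner.

For such a $z$, let $u,w$ be the points of $h$ at the ends of $I_0$, and let $v$ be the first node whose query is inside $[u,w]$. This query is stray. A cell is inside only $O(\ell^3)$ rectangles of length $2\ell$. So the expected number of $z$ for which $\PP(u\text{ and }w)<\ell^{-4}$ at $v$ is at most $\frac14\EE K$.

For each remaining remote $z$, the run contains a node $v$ with the following property: its query is not a sweep query, and is inside a rectangle $[u,w]$ over $I_0$ that satisfies the hypotheses of Lemma~\ref{birth}. We claim that, from any node with this property, some time within $3L$ of $z$ is marked with probability at least $2^{-\ell}$. Stopping at the first such node for each $z$, we then bound the expected number of remaining $z$ by $2^\ell(6L+1)$ times the expected number of marked times. This will finish the proof.

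Suppose that the event of Lemma~\ref{birth} occurs and that no time within $3L$ of $z$ is marked. The active front given by that lemma, say facing right, is then carried by a sweep that started well before $u$. At some node this sweep had a plain front based at most two steps before $u$. Its clearance was at least $L$, so the query at $v$ had not yet been asked. At $v$ no time strictly between $u$ and $w$ is known, so the base has not passed $u$, and the sweep has not ended. By Lemma~\ref{front}(ii) the query at $v$ is a sweep query, a contradiction.
\end{proof}

It remains to weigh the biased queries against the unread steps.

\begin{proof}[Proof of Theorem~\ref{main}]
Tape merge gives the upper bound. For the lower bound, put
\[\delta=\min\Bigl(\frac\beta3,\frac{\beta^2}{20C_1}\Bigr),\qquad\varepsilon=\min\Bigl(\frac1\ell,\frac\delta4\Bigr),\]
and let $|\Delta|\leq\varepsilon N$. We may assume that $\EE Q\leq N$. Then $\EE K\leq\EE F$, and Lemma~\ref{unread} gives
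\begin{equation}\label{F}
\EE F\leq2C_1(\EE B+1).
\end{equation}

At each node define an auxiliary random sum $\Sigma$ as follows. Take the sums of the blocks already read, which are known. Add an independent uniform sign for each other step, conditioning the three signs of each pending sweep on the majority given by its answer. Let
\[Z=\EE\, e^{-\delta|\Delta-\Sigma|},\]
where the expectation is over these signs.

At a leaf, $Z\geq e^{-2\delta F}$. At the root, $\Sigma$ is a sum of $N$ uniform signs. Since $(1+\varepsilon)/(1-\varepsilon)\leq e^\delta$, comparing consecutive binomial coefficients gives $\PP(\Sigma=y)\leq e^{\delta|\Delta-y|/2}\,\PP(\Sigma=\Delta)$. Hence
\[Z_{\rm root}\leq C_2\,2^{-N}\binom Nm,\qquad\text{where } C_2=\sum_{i\in\mathbb Z}e^{-\delta|i|/2}.\]

The two answers to a sweep query are equally likely for the auxiliary signs. So $Z$ is the mean of its two possible next values, and these differ by a factor of at most $e^{6\delta}$. Other queries leave $Z$ unchanged. Thus the two answers to any query multiply $Z$ by $2r$ and $2(1-r)$ respectively, for some $r$ with $|r-\frac12|\leq\frac32\delta\leq\frac\beta2$. The only other changes occur when a pending sweep ends, and each is by a factor of at least $e^{-6\delta}$.

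Let the two answers have probabilities $q$ and $1-q$. Write $H$ for entropy and $D$ for relative entropy, both in natural units. Then
\[\ln2-H(q)=q\ln(2r)+(1-q)\ln(2-2r)+D(q\,\|\,r).\]
The last term is nonnegative, and by Pinsker's inequality it is at least $\beta^2/2$ if the query is biased. We sum over the nodes, weighted by their probabilities. The entropies add up to $\ln\binom Nm$, so
\[(\ln2)\,\EE Q-\ln\binom Nm\geq\EE\ln Z_{\rm leaf}-\ln Z_{\rm root}-6\delta C_1\EE B+\frac{\beta^2}2\,\EE B .\]
Using the bounds on $Z$ together with (\ref{F}), we obtain
\[(\ln2)(\EE Q-N)\geq\Bigl(\frac{\beta^2}2-10\delta C_1\Bigr)\EE B-4\delta C_1-\ln C_2\geq-4\delta C_1-\ln C_2 .\]
The right-hand side is an absolute constant, and the strategy was arbitrary.
\end{proof}

\end{document}
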